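\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\gM}{\gamma^E_M(\Sigma)}

\begin{document}

\title{A short proof of the generalized Duke's theorem\\ for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Duke and Stahl, neither the orientable nor the nonorientable genera of a connected graph skip a value. The Euler-genera of a signed graph can skip values, and \v{S}ir\'a\v{n} conjectured that they never do so above two consecutive values. Chen and Yang recently proved this by describing the form of the whole Euler-genus spectrum.

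We give a short proof of their theorem. It rests on one fact: if $k$ is in the spectrum and $k+2$ does not exceed the maximum, then $k+2$ is in the spectrum. Indeed, given a rotation system of Euler-genus $k$, any nearest rotation system of Euler-genus at least $k+2$ has Euler-genus exactly $k+2$.
\end{abstract}

\section{Introduction}

Interpolation theorems describe the surfaces on which a graph can be embedded. Here graphs are finite and may have loops and multiple edges, surfaces are closed, and all embeddings are 2-cell embeddings; our general reference is \cite{MT}. In 1966, Duke \cite{Duke} showed that the genera of the orientable surfaces on which a connected graph embeds are consecutive integers. In 1978, Stahl \cite{Stahl} showed the same for nonorientable surfaces.

A {\it signed graph} is a pair $\Sigma=(G,\sigma)$, where $G$ is a graph and $\sigma:E(G)\to\{+1,-1\}$. The sign of a cycle is the product of the signs of its edges. Following Zaslavsky \cite{Zas}, an {\it embedding} of $\Sigma$ is an embedding of $G$ whose orientation-preserving cycles are exactly the positive cycles. When $G$ is connected, an embedding with $f$ faces has {\it Euler-genus}
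\begin{equation}\label{euler}
|E(G)|-|V(G)|+2-f.
\end{equation}
The Euler-genera of all embeddings of $\Sigma$ form its {\it Euler-genus spectrum} $\cS(\Sigma)$, whose largest element is written $\gM$.

In 1991, \v{S}ir\'a\v{n} \cite{Siran} found a signed graph with spectrum $\{1,3,4,\ldots,9\}$, so interpolation fails in this setting. He proposed the following substitute, which also appears in Archdeacon's problem list \cite{Arch}.

\begin{conjecture}[\cite{Siran,Arch}]\label{conj}
If the spectrum of a connected signed graph $\Sigma$ contains $k$ and $k+1$, then it contains all of $k,k+1,\ldots,\gM$.
\end{conjecture}

In 2026, Chen and Yang \cite{CY} settled the conjecture by the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{CY}}]\label{main}
Suppose that the spectrum of a connected signed graph $\Sigma$ contains two consecutive integers. Let $\tau,\tau+1$ be the lowest such pair, and let $d=\min\cS(\Sigma)$. Then
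\[
\cS(\Sigma)=\{d,d+2,\ldots,\tau\}\cup\{\tau+1,\tau+2,\ldots,\gM\}.
\]
\end{theorem}

They deduced it from two results on the sets $\cS_0(\Sigma)$ and $\cS_1(\Sigma)$ of even and odd elements of the spectrum.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CY}}]\label{classes}
The following hold for every connected signed graph $\Sigma$.
\begin{enumerate}
\item[(1)] When neither $\cS_0(\Sigma)$ nor $\cS_1(\Sigma)$ is empty, their largest elements are consecutive.
\item[(2)] Each nonempty $\cS_i(\Sigma)$ is an arithmetic progression with difference $2$.
\end{enumerate}
\end{theorem}

The proof in \cite{CY} joins two embeddings of a pre-signed graph by a sequence of adjacent exchanges and studies the embeddings given by all its subsequences. One induction over these families gives (1). This is then extended to families in which some exchanges are forced or forbidden, and a second induction gives (2). We obtain both theorems from the next statement, which is equivalent to Theorem~\ref{classes} and which we prove directly by one extremal choice.

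\begin{theorem}\label{step}
Let $\Sigma$ be a connected signed graph. If $k\in\cS(\Sigma)$ and $k+2\le\gM$, then $k+2\in\cS(\Sigma)$.
\end{theorem}

The only outside result on embeddings that we use is their classical description by rotations and signs, but several ideas have earlier sources. Counting faces as alternating cycles of two matchings is standard, see Lins \cite{Lins}, and is also done in \cite{CY}. Our Lemma~\ref{switch} is a form of \cite[Lemma 2.11]{CY}, and the idea of Lemma~\ref{parity}, that preserving a bipartition preserves parity, occurs in the proof of \cite[Lemma 3.1]{CY}. Lemma~\ref{move} is the familiar removal of a breakpoint in sorting by block transpositions, see Bafna and Pevzner \cite{BP}; block rearrangements were applied to orientable embeddings by R.~X.~F.~Chen and Reidys \cite{CR}. A minimal counterexample refuted by parity was used by Zhao and Yan \cite{ZY} to prove the analogue of Conjecture~\ref{conj} for twists of binary delta-matroids. The simplification here comes from measuring the distance between two rotation systems by the number of semi-edges on which they differ. Any one of these differences can be repaired without creating another, so no sequence of operations has to be fixed or tracked.

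Section~\ref{sec2} contains three elementary lemmas. Theorem~\ref{step} is proved in Section~\ref{sec3}, and Theorems~\ref{main} and~\ref{classes} are deduced in Section~\ref{sec4}. Section~\ref{sec5} records some by-products of the proof.

\section{Preliminaries}\label{sec2}

We begin by counting faces with two matchings. We then examine how one transposition affects this count, and use two transpositions to move a rotation system towards another.

Fix a connected signed graph $\Sigma=(G,\sigma)$. We assume that it has an edge, since otherwise $\cS(\Sigma)=\{0\}$. Permutations are composed from right to left. Thus $R\circ(x\,y)$ is obtained from $R$ by exchanging the images of $x$ and $y$. This splits an orbit of $R$ in two if that orbit contains both $x$ and $y$, and otherwise merges the orbits of $x$ and $y$.

\subsection{Rotation systems and face count}

Each edge consists of two {\it semi-edges}. Let $D$ be the set of all semi-edges, and $D_v$ the set of those at the vertex $v$. A {\it rotation system} is a permutation of $D$ whose orbits are exactly the sets $D_v$.

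Give each $x\in D$ two {\it sides} $x^-$ and $x^+$. Define a perfect matching $M$ on the sides as follows. An edge with semi-edges $x,y$ contributes the pairs $x^+y^-$ and $x^-y^+$ if it is positive, and the pairs $x^+y^+$ and $x^-y^-$ if it is negative. Every permutation $R$ of $D$, whether or not it is a rotation system, gives a second perfect matching
\[
N_R=\{x^+R(x)^-:x\in D\}.
\]
Let $\cH(R)$ be the multigraph on the sides whose edge set is the disjoint union of $M$ and $N_R$. Its components are even cycles, possibly of length two, that alternate between $M$ and $N_R$. Let $f(R)$ be the number of components.

The following is the usual description of embeddings \cite[Section 3.3]{MT}, \cite{Zas}, in our notation.

\begin{proposition}\label{faces}
The signed graph $\Sigma$ has an embedding with $n$ faces if and only if $f(R)=n$ for some rotation system $R$.
\end{proposition}

\begin{proof}
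Given $R$, take an oriented disk for each vertex $v$. On its boundary mark disjoint arcs, running from $x^-$ to $x^+$ for $x\in D_v$, in the cyclic order $R$. Join the two arcs of each edge by a band, twisted exactly when the edge is negative. The boundary of the resulting surface is $\cH(R)$, with $M$ running along the bands and $N_R$ along the disks. Capping the boundary cycles gives an embedding of $\Sigma$ with $f(R)$ faces.

Conversely, a neighborhood of $G$ in any embedding of $\Sigma$ consists of disks and bands. Orient the disks one at a time along a spanning tree, so that a tree edge is twisted exactly when it is negative. The same then holds for every other edge, since its fundamental cycle preserves orientation exactly when it is positive. So the embedding arises from the construction above.
\end{proof}

\subsection{Transpositions and parity}

By a {\it coloring} of $\cH(R)$ we mean a proper $2$-coloring of its vertices. One always exists, as the components are even cycles.

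\begin{lemma}\label{switch}
Let $R$ be a permutation of $D$, and let $Q=R\circ(x\,y)$ with $x\ne y$. Then $f(Q)\le f(R)+1$. Moreover, for any coloring of $\cH(R)$:
\begin{enumerate}
\item[(1)] if $x^+$ and $y^+$ have different colors, then $f(Q)\le f(R)$;
\item[(2)] if they have the same color, then $f(Q)=f(R)\pm1$, and the coloring is also a coloring of $\cH(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=R(x)^-$ and $q=R(y)^-$. We obtain $\cH(Q)$ from $\cH(R)$ by replacing the edges $x^+p,\ y^+q$ of $N_R$ with $x^+q,\ y^+p$. If $x^+$ and $y^+$ have the same color, then $p$ and $q$ have the other color, so the coloring remains proper.

If the two old edges lie on different cycles, the replacement merges these cycles, and $f(Q)=f(R)-1$. Otherwise, traverse their common cycle starting with the edge from $x^+$ to $p$. Every edge of $N_R$ on it is entered at the end that has the color of $x^+$. If $y^+$ has this color, the cycle reads $x^+p\cdots y^+q\cdots x^+$. The replacement splits it in two, and $f(Q)=f(R)+1$. If $y^+$ has the other color, the cycle reads $x^+p\cdots q\,y^+\cdots x^+$. The replacement only reverses the segment from $p$ to $q$, and $f(Q)=f(R)$.
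\end{proof}

\begin{lemma}\label{parity}
Let $R$ and $T$ be rotation systems with $f(R)\not\equiv f(T)\pmod 2$. Then there are distinct $x,y\in D$ such that $R(y)=T(x)$ and $f(R\circ(x\,y))\le f(R)$.
\end{lemma}

\begin{proof}
Fix a coloring of $\cH(R)$, and give each $x\in D$ the color of $x^+$. The permutation $\pi=R^{-1}\circ T$ is even, because $R$ and $T$ have the same orbits. Suppose that $\pi$ preserves colors. Then it is a product of transpositions, each exchanging two semi-edges of the same color, and their number is even. Applying Lemma~\ref{switch}(2) to them in turn gives $f(T)=f(R\circ\pi)\equiv f(R)\pmod2$, a contradiction. Hence some $x$ differs in color from $y=\pi(x)$. Now $R(y)=T(x)$, and Lemma~\ref{switch}(1) gives the inequality.
\end{proof}

\subsection{Splitting and rejoining a vertex}

For permutations $R$ and $T$ of $D$, let
\[
\Delta(R,T)=\{z\in D:R(z)\ne T(z)\}.
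\]

\begin{lemma}\label{move}
Let $R$ and $T$ be rotation systems, and let $Q=R\circ(x\,y)$, where $x\ne y$ and $R(y)=T(x)$. Then there is a transposition $(u\,w)$ such that $R'=Q\circ(u\,w)$ is a rotation system and $\Delta(R',T)\subsetneq\Delta(R,T)$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ belong to $\Delta(R,T)$, since $R(x)\ne R(y)=T(x)\ne T(y)$. As $Q$ differs from $R$ only at $x$ and $y$, and $Q(x)=T(x)$, we have $\Delta(Q,T)\subsetneq\Delta(R,T)$.

The equality $R(y)=T(x)$ places $x$ and $y$ in the same set $D_v$, so $Q$ splits $D_v$ into two orbits. Neither is an orbit of $T$, so each contains an element of $\Delta(Q,T)$. Choose such elements $u$ and $w$, one from each orbit. Then $R'=Q\circ(u\,w)$ merges the two orbits again and is a rotation system. It differs from $Q$ only at $u$ and $w$, so $\Delta(R',T)\subseteq\Delta(Q,T)$.
\end{proof}

\begin{example}
Let $\Sigma$ have one vertex and two negative loops, with semi-edges $1,2$ and $3,4$. Take $R=(1\,2\,3\,4)$ and $T=(1\,3\,2\,4)$, so that $f(R)=1$ and $f(T)=2$. The graph $\cH(R)$ is the cycle $(1^+,2^-,1^-,4^+,3^+,4^-,3^-,2^+)$. Here $R(2)=T(1)$, and $1^+,2^+$ have different colors. Splitting gives $Q=R\circ(1\,2)=(1\,3\,4)(2)$ with $f(Q)=1$, and rejoining gives $Q\circ(2\,3)=T$.
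\end{example}

\section{The proof of Theorem \ref{step}}\label{sec3}

\begin{proof}[\bf Proof of Theorem \ref{step}]
Let $T$ be a rotation system of Euler-genus $k$, and put $n=f(T)$. By \eqref{euler} and Proposition~\ref{faces}, there is a rotation system $R$ with $f(R)\le n-2$, and we need one with $f(R)=n-2$. Among all rotation systems with $f(R)\le n-2$, choose $R$ with $|\Delta(R,T)|$ minimum.

Suppose that $f(R)\le n-3$. We claim that there are distinct $x,y$ with $R(y)=T(x)$ for which $Q=R\circ(x\,y)$ satisfies $f(Q)\le n-3$. If $f(R)=n-3$, this is Lemma~\ref{parity}. If $f(R)\le n-4$, take any $x\in\Delta(R,T)$ and $y=R^{-1}(T(x))$; then $f(Q)\le f(R)+1\le n-3$ by Lemma~\ref{switch}.

Lemma~\ref{move} now gives a rotation system $R'=Q\circ(u\,w)$ with $|\Delta(R',T)|<|\Delta(R,T)|$. By Lemma~\ref{switch},
\[
f(R')\le f(Q)+1\le n-2,
\]
which contradicts the choice of $R$. Hence $f(R)=n-2$.
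\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{classes}}\label{sec4}

Repeated use of Theorem~\ref{step} shows that, whenever $\cS_i(\Sigma)$ is nonempty,
\begin{equation}\label{full}
\cS_i(\Sigma)=\{j:\ \min\cS_i(\Sigma)\le j\le\gM,\ j\equiv i \pmod 2\}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{classes}]
By \eqref{full}, each nonempty $\cS_i(\Sigma)$ is a progression with difference $2$. It ends at whichever of $\gM-1$ and $\gM$ has parity $i$. This gives both statements.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Both parities occur in $\cS(\Sigma)$. Let $t$ be its least element whose parity differs from that of $d$. By \eqref{full},
\[
\cS(\Sigma)=\{d,d+2,\ldots,t-1\}\cup\{t,t+1,\ldots,\gM\}.
\]
The lowest consecutive pair in this set is $t-1,t$. So $\tau=t-1$, as required.
\end{proof}

\section{Conclusions}\label{sec5}

The proof gives a little more than was stated. First, the rotation system $R'$ of Lemma~\ref{move} agrees with $T$ wherever $R$ does. Hence Theorems~\ref{main}--\ref{step} remain true if the successors of some semi-edges are prescribed, and the spectrum is taken over the rotation systems that respect the prescription, provided there is one.

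Second, the proof is constructive. Given $R$ and $T$ with $f(R)\le f(T)-2$, replace $R$ by the $R'$ of Section~\ref{sec3} for as long as $f(R)\le f(T)-3$. After at most $2|E(G)|$ replacements, this yields an embedding with exactly $f(T)-2$ faces.

Finally, the argument works in one direction only, because the transposition in Lemma~\ref{switch}(1) cannot increase $f$ but may decrease it. \v{S}ir\'a\v{n}'s example shows that this asymmetry is real: its spectrum contains $4$ and $1$, but not $2$.

\end{document}
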